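\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}

\begin{document}

\begin{center}
{\bf\LARGE Gauge invariance of conserved currents\\ \bigskip
in de Sitter special relativity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In de Sitter (dS) special relativity, energy, momentum and angular momentum (AM) form one 5-dimensional (5d) AM current. We determine when this current, or any other quadratic conserved current of a free bosonic gauge field, can be made gauge invariant. For a Lagrangian of any order with finitely many Killing parameters, this is possible if and only if the associated symmetry acts as zero on the surface charges. The 5d AM current is the first of a tower of currents labelled by the enveloping algebra of $so(1,4)$. A member of the tower can be made gauge invariant exactly when its label annihilates the Killing parameters, and the invariant form is constructed. For massless and partially massless fields of spin $s$ and depth $t$, the standard current of even spin $j$ has this property exactly when $j\ge s+t+1$. At $t=0$ there is also, for every $s$, a gauge-invariant symmetric conserved tensor with nontrivial conservation laws, a feature absent in Minkowski space.
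\end{abstract}

\section{Introduction}

De Sitter (dS) special relativity (SR) takes $SO(1,4)$ as the kinematical group in place of the Poincar\'e group \cite{Dirac,Guo}. Lu \cite{Lu} proved that a dS-covariant matter field with a first-order Lagrangian has a conserved 5d angular momentum (AM) current, which contains the energy-momentum (EM) and 4d AM currents. Its contraction with a generator is a dS-invariant conserved current. He also found an inherent term of order $\Lambda^{1/2}$ in the EM tensor, and asked what its observational effect is.

Conservation and covariance do not yet make a current measurable. A current is fixed only up to a superpotential and terms that vanish on shell. For a gauge field one must know whether this freedom suffices to make it gauge invariant, and the answer has been found case by case. In Minkowski space there is no gauge-invariant EM tensor for helicity above one \cite{WW,DH}; see \cite{HBL} for a recent discussion. The exceptional currents of Yang--Mills and $p$-form theories are classified in \cite{BBH95,HKS}. For massless fields in anti-de Sitter space, invariant currents are constructed in \cite{GV} and non-invariant ones, of spin below $2s$, in \cite{SmV}. The closest general result is that of Benedetti, Casini and Mag\'an \cite{BCM}. They show that a symmetry with a Noether current cannot act on the generalized symmetries of a quantum field theory. They propose, but do not prove, that there is no other obstruction.

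Here we obtain a necessary and sufficient condition for classical free bosonic fields, under the hypotheses (H1) and (H2) of section 2. Let $F$ be the space of Killing parameters, that is, gauge parameters which leave the field unchanged, and let $N=\dim F$. The results are the following.
\begin{itemize}
\item[(A)] A quadratic conservation law has a gauge-invariant current if and only if its symmetry acts as zero on the surface charges. Modulo such laws, at most $2N^2$ quadratic laws are independent.
\item[(B)] On dS space, each element $u$ of the enveloping algebra of $so(1,4)$ that is odd under transposition gives a conserved current $J_u$. Degree one gives the currents of \cite{Lu}. The current $J_u$ can be made gauge invariant if and only if $uF=0$, and this can be done dS-covariantly.
\item[(C)] For the gauge field with helicities $\pm(t+1),\dots,\pm s$, the standard current of even spin $j$ can be made gauge invariant if and only if $j\ge s+t+1$. For $t=0$ and every $s$, there is a gauge-invariant symmetric conserved tensor of rank two whose ten conservation laws are nontrivial.
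\end{itemize}
Thus (A) proves the converse proposed in \cite{BCM} for these theories. Result (B) extends the currents of \cite{Lu} to an infinite tower, for free Lagrangians of any order, and decides which members are locally measurable. To our knowledge the sufficiency in (A), the criterion (B), and the partially massless cases of (C) for general spin are new.

Section 2 proves (A) in Lorentz SR, by an argument that applies equally to dS space. Section 3 examines the inherent EM tensor and proves (B) and (C). Section 4 comments on the scope of the results.

\section{Lorentz special relativity}

Let ${\cal M}$ be Minkowski space. We use only that ${\cal M}$ is a simply connected homogeneous 4d spacetime with Lorentz isotropy. Everything before the last paragraph of this section therefore holds on dS space too.

Let $\psi$ be a finite set of commuting tensor fields, with Lagrangian and gauge transformations
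\begin{equation}\label{L}
\mathscr L=\tfrac12\langle\psi,P\psi\rangle,\qquad \delta\psi=K\varepsilon,\qquad PK=0 .
\end{equation}
Here $\langle\,,\rangle$ is a nondegenerate symmetric invariant pairing with values in 4-forms. The differential operators $P=P^*$ and $K$ are linear, invariant under the isometries, and of any order. All other operators and forms below are local and of finite order, with smooth coefficients that may depend on position and may be complex.

The sign $\approx$ denotes equality whenever the jets of the fields $\phi,\psi,\chi$ satisfy the field equation and all its derivatives. The arguments $\varepsilon$ and $j$ are always unconstrained. A linear expression $Z(\psi)$ is gauge invariant if $ZK=0$. We assume:
\begin{itemize}
\item[(H1)] $K$ contains all gauge symmetries: if an operator $Y$ satisfies $PY=0$, then $Y=KY'$.
\item[(H2)] The formal power series solutions of $K\varepsilon=0$ at a point form a space of finite dimension $N$.
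\end{itemize}
The solutions in (H2) form a flat bundle. As ${\cal M}$ is simply connected, they are the jets of an $N$-dimensional space $F$ of global solutions, each determined by its jet at any point. In particular, no nonzero element of $F$ has compact support, so
\begin{equation}\label{irr}
KY=0\ \Longrightarrow\ Y=0 .
\end{equation}

Two standard tools will be used.
\begin{itemize}
\item[(T1)] If $Z$ vanishes on the formal solutions of $P$, then $Z=Z'P$, and likewise for $K$. If $ZP=0$, then $Z=Z'K^*$, by the adjoint of (H1). At a point these are statements of linear algebra about jets. Homogeneity makes all ranks constant, so $Z'$ can be chosen smoothly.
\item[(T2)] A 4-form linear in an unconstrained field $j$ equals $\langle z,j\rangle+dY(j)$, with $z$ unique. A closed $p$-form linear in $j$, with $0<p<4$, equals $dY(j)$ \cite{Wald,BBH00}.
\end{itemize}
Both remain valid when the expression also depends linearly on an on-shell field $\phi$. They only take linear combinations and derivatives of the coefficients, so they preserve gauge invariance in $\phi$.

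Choose a basis $f_\alpha$ of $F$. Since $F$ embeds in the jets of some finite order, there are scalar-valued operators $\lambda^\alpha$ with $\lambda^\alpha(f_\beta)=\delta^\alpha_\beta$. By (T1), any linear expression $Z(\varepsilon)$ decomposes as
\begin{equation}\label{dec}
Z(\varepsilon)=\lambda^\alpha(\varepsilon)Z(f_\alpha)+Z'(K\varepsilon),
\qquad\text{and}\qquad d\lambda^\alpha(\varepsilon)=W^\alpha(K\varepsilon)
\end{equation}
for some 1-forms $W^\alpha(\psi)$. These play the role of the frame-like connection of \cite{SkV}. The 2-forms $dW^\alpha$ are gauge invariant.

Integration by parts gives invariant 3-forms $\omega$ and $G$, with $\omega$ antisymmetric, such that
\begin{equation}\label{green}
d\omega(\phi,\psi)=\langle\phi,P\psi\rangle-\langle P\phi,\psi\rangle,\qquad
dG(\varepsilon,j)=\langle\varepsilon,K^*j\rangle-\langle K\varepsilon,j\rangle .
\end{equation}
Since $K^*P=0$, the form $\omega(\psi,K\varepsilon)-G(\varepsilon,P\psi)$ is closed. By (T2) it equals $dq(\psi,\varepsilon)$. Writing $q_f(\psi)=q(\psi,f)$ for $f\in F$, we have
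\begin{equation}\label{q}
\omega(\psi,K\varepsilon)\approx dq(\psi,\varepsilon),\qquad dq_f(\psi)=-G(f,P\psi).
\end{equation}

A quadratic conserved current is $J(\psi,\psi)$, where $J(\phi,\psi)$ is a symmetric bilinear 3-form with $dJ\approx0$. We write $J\simeq J'$ if $J-J'\approx dk$. A conservation law is a class under $\simeq$. The current is gauge invariant if $J(K\varepsilon,\psi)\approx0$.

We first recall how a current determines a symmetry. Take $\phi$ on shell and $\psi$ arbitrary. By (T1), $dJ(\phi,\psi)=b(\phi,P\psi)$, and by (T2), $b(\phi,j)=\langle S\phi,j\rangle+dc(\phi,j)$. Then Eq. (\ref{green}) gives
\[
d\,[J(\phi,\psi)-c(\phi,P\psi)-\omega(S\phi,\psi)]=\langle PS\phi,\psi\rangle .
\]
By (T2), the right side vanishes and the bracket is exact. Hence
\begin{equation}\label{JS}
PS\phi\approx0,\qquad J(\phi,\psi)\approx\omega(S\phi,\psi)+dk(\phi,\psi).
\end{equation}
Suppose that $J$ is gauge invariant. After composing it with a projection of the jets of $\psi$ onto the jets of solutions, $J(K\varepsilon,\psi)$ vanishes for arbitrary $\psi$. So in this case $S$ and $k$ can be chosen gauge invariant in $\phi$.

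The symmetry $S$ is unique up to gauge transformations:
\begin{equation}\label{triv}
\omega(S\phi,\psi)\simeq0\iff S\phi\approx KB\phi\ \text{ for some operator }B .
\end{equation}
The implication $\Leftarrow$ follows from Eq. (\ref{q}). Conversely, let $\omega(S\phi,\psi)=dk+c(\phi,P\psi)$ for on-shell $\phi$ and all $\psi$. Applying $d$ shows that $\langle S\phi,j\rangle-dc(\phi,j)$ vanishes for $j=P\psi$. By (T1) it has the form $e(\phi,K^*j)$, and (T2) gives $S\phi\approx KB\phi$.

Pure gauge fields are solutions, so $PSK=0$. By (H1) and Eq. (\ref{irr}), there is a unique operator $S_0$ with
\begin{equation}\label{S0}
SK=KS_0 .
\end{equation}
It maps $F$ into $F$.

Next we describe the surface charges. Every linear 2-form $h(\psi)$ with $dh\approx0$ satisfies
\begin{equation}\label{h}
h\approx q_f+dr\quad\text{for a unique }f\in F .
\end{equation}
This is the generalized Noether theorem of \cite{BBH00,BB}, which we check under our hypotheses. Write $dh(\psi)=n(P\psi)$. Then $dn(j)$ vanishes for $j=P\psi$, so (T1) and (T2) give $dn(j)=-\langle f,K^*j\rangle+dn'(K^*j)$ for some gauge parameter $f$. By Eq. (\ref{green}),
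\[
d\,[n(j)-n'(K^*j)+G(f,j)]=-\langle Kf,j\rangle .
\]
Thus $Kf=0$, and the bracket equals $dn''(j)$. Setting $j=P\psi$ and using Eq. (\ref{q}), we find that $h-q_f-n''(P\psi)$ is closed off shell. It is therefore exact, which proves existence.

For uniqueness, let $q_f(\psi)=dr(\psi)+n(P\psi)$. Applying $d$ and (T1) gives $G(f,j)+dn(j)=n'(K^*j)$. Applying $d$ again gives $\langle f,\rho\rangle=dn'(\rho)$ for all $\rho=K^*j$. By the adjoint of Eq. (\ref{irr}) this holds for all $\rho$, so $f=0$ by (T2).

Define the space of \emph{surface charges} as
\begin{equation}\label{H}
{\cal H}=\frac{\{\text{gauge-invariant linear 2-forms }h\text{ with }dh\approx0\}}
{\{h\approx dr,\ r\text{ gauge invariant}\}} .
\end{equation}
Each $q_f$ yields an element of ${\cal H}$. Indeed, $q_f(K\varepsilon)$ is closed, so it equals $dm(\varepsilon)$. The 1-forms $m(f_\alpha)$ on ${\cal M}$ are closed, so they equal $d\mu_\alpha$. By Eq. (\ref{dec}), $dm(\varepsilon)=d[m'(K\varepsilon)-\mu_\alpha W^\alpha(K\varepsilon)]$. Hence
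\begin{equation}\label{qhat}
\hat q_f=q_f-d\,[m'-\mu_\alpha W^\alpha]
\end{equation}
is gauge invariant. We call these the electric charges.

Now let $h$ be gauge invariant with $h\approx dr$. Then $r(K\varepsilon)=dm(\varepsilon)$ for a function $m$, and the numbers $c_\alpha=m(f_\alpha)$ are constant. By Eq. (\ref{dec}), $r-c_\alpha W^\alpha-dm'$ is gauge invariant, so $h=c_\alpha dW^\alpha$ in ${\cal H}$. Together with Eq. (\ref{h}), this shows that ${\cal H}$ is spanned by the electric charges $\hat q_{f_\alpha}$ and the magnetic charges $dW^\alpha$. Thus $\dim{\cal H}\le2N$.

By Eqs. (\ref{JS})--(\ref{S0}), a conservation law acts on ${\cal H}$ by $h(\phi)\mapsto h(S\phi)$, and the action does not depend on the choice of $S$. We now prove the two directions of (A).

Suppose first that $J$ is gauge invariant. Choose $S$ and $k$ in Eq. (\ref{JS}) gauge invariant in $\phi$, and put $\psi=K\varepsilon$. This gives
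\[
d\,[q(S\phi,\varepsilon)+k(\phi,K\varepsilon)]\approx0 .
\]
By (T2) the bracket is $d$ of a form that is gauge invariant in $\phi$. Setting $\varepsilon=f$, we get $q_f(S\phi)\approx dr_f(\phi)$ with $r_f$ gauge invariant. For any $h\approx q_f+dr$ it follows that $h(S\phi)\approx d[r_f(\phi)+r(S\phi)]$. The bracket is gauge invariant because $SK=0$. So $S$ acts as zero on ${\cal H}$.

Conversely, suppose only that $S$ annihilates the electric classes:
\begin{equation}\label{neutral}
\hat q_f(S\phi)\approx dr_f(\phi),\qquad r_f\text{ gauge invariant},\quad f\in F .
\end{equation}
We construct a gauge-invariant current in three steps.

The first step makes the symmetry gauge invariant. As $J$ is symmetric, $\omega(S\phi,\psi)+\omega(\phi,S\psi)\approx dk'(\phi,\psi)$. Putting $\psi=K\varepsilon$ gives
\[
d\,[q(S\phi,\varepsilon)+q(\phi,S_0\varepsilon)-k'(\phi,K\varepsilon)]\approx0 .
\]
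Apply (T2) and set $\varepsilon=f$. Then $q_f(S\phi)+q_{S_0f}(\phi)$ is exact on shell. The first term is exact by Eqs. (\ref{qhat}) and (\ref{neutral}), so the uniqueness in Eq. (\ref{h}) yields
\begin{equation}\label{S0F}
S_0F=0 .
\end{equation}
By (T1), $S_0=BK$. The operator $S'=S-KB$ satisfies $S'K=0$, and $J\simeq\omega(S'\phi,\psi)$ by Eq. (\ref{triv}).

The second step isolates the gauge dependence on $\psi$. Write $q_\alpha=q_{f_\alpha}$. By Eq. (\ref{dec}), $q(\chi,\varepsilon)=\lambda^\alpha(\varepsilon)q_\alpha(\chi)+q'(\chi,K\varepsilon)$. Define
\begin{equation}\label{omhat}
\hat\omega(\chi,\psi)=\omega(\chi,\psi)-dq'(\chi,\psi)-W^\alpha(\psi)\wedge q_\alpha(\chi).
\end{equation}
Eqs. (\ref{dec}) and (\ref{q}), with $dq_\alpha\approx0$, give $\hat\omega(\chi,K\varepsilon)\approx0$.

The third step deals with the last term of Eq. (\ref{omhat}) at $\chi=S'\phi$. Gauge invariance of $\hat q_f$ gives $\hat q_f(S'\phi)=\hat q_f(S\phi)$. Moreover, every linear expression in $S'\phi$ is gauge invariant. So Eqs. (\ref{qhat}) and (\ref{neutral}) give $q_\alpha(S'\phi)\approx d\rho_\alpha(\phi)$ with $\rho_\alpha$ gauge invariant. Since $W^\alpha\wedge d\rho_\alpha=dW^\alpha\wedge\rho_\alpha-d(W^\alpha\wedge\rho_\alpha)$, we obtain
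\begin{equation}\label{Jinv}
J(\phi,\psi)\simeq\hat\omega(S'\phi,\psi)+dW^\alpha(\psi)\wedge\rho_\alpha(\phi).
\end{equation}
The right side is gauge invariant in both arguments, and its symmetrization is the required current.

We conclude that \emph{a quadratic conservation law has a gauge-invariant current if and only if it acts as zero on ${\cal H}$.} The proof also shows that the laws, modulo those with a gauge-invariant current, embed in ${\rm Hom}(F,{\cal H})$. This space has dimension at most $2N^2$, which completes (A).

In Lorentz SR the condition (\ref{S0F}) reproduces two known obstructions \cite{DH,BBH95}. The rotation of two Maxwell fields into each other acts on their constant gauge parameters. Translations act on the Killing tensors of a massless field of spin $s\ge2$. Hence neither current can be made gauge invariant.

\section{de Sitter special relativity}

Let ${\cal M}$ now be the hyperboloid $\eta_{AB}\xi^A\xi^B=l^2$, with Levi-Civita derivative $\nabla$ and $\Lambda=3/l^2$. It is simply connected, since it is diffeomorphic to $\mathbb R\times S^3$. For a field in a dS representation with generators $T_A{}^B$, the EM part of the 5d AM current of \cite{Lu} is $V_b{}^a=\Sigma_b{}^a+\tau_b{}^a$, where
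\begin{align}
\Sigma_b{}^a&=-\frac{\partial\mathscr L}{\partial d_a\psi}\,d_b\psi+c.c.+\mathscr L\delta^a{}_b,\\
\tau_b{}^a&=\frac{2}{l^2}\,\frac{\partial\mathscr L}{\partial d_a\psi}\,(d_b\xi^A)\,\xi_B\,T_A{}^B\psi+c.c.
\end{align}
Here $\mathscr L$ is the Lagrangian function, and $\tau_b{}^a$ is the inherent EM tensor.

To see what $\tau_b{}^a$ adds, put $D_b=d_b-(2/l^2)(d_b\xi^A)\xi_BT_A{}^B$. On a dS vector, and along a tangent vector $w$, this reads
\[
D_w\psi^A=d_w\psi^A-\bigl(w^A\,\xi\cdot\psi-\xi^A\,w\cdot\psi\bigr)/l^2 .
\]
It annihilates $\xi^A$, and on tangent vector fields it is the tangential projection of $d_w$. So $D$ is the Levi-Civita connection, and
\begin{equation}
V_b{}^a=-\frac{\partial\mathscr L}{\partial D_a\psi}\,D_b\psi+c.c.+\mathscr L\delta^a{}_b .
\end{equation}
This is the ordinary canonical tensor of the Lorentz components of $\psi$. The inherent term only compensates for the use of $d$ rather than $D$ in $\Sigma_b{}^a$. On the fixed dS background it has no effect beyond those of the Lorentz-covariant theory.

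More generally, any covariant conserved 5d AM current comes from a symmetric tensor, by the Belinfante construction \cite{Bel}. A generator with Killing field $v$ is determined by the values of $v_b$ and $\nabla_bv_c=\nabla_{[b}v_{c]}$ at one point, and these values are arbitrary. Hence the current has the form $J^a=\theta^{ab}v_b+\sigma^{abc}\nabla_bv_c$, with covariant coefficients and $\sigma^{abc}=-\sigma^{acb}$. Put
\[
U^{abc}=\sigma^{abc}-\sigma^{bac}-\sigma^{cab},\qquad T^{ac}=\theta^{ac}-\nabla_bU^{abc}.
\]
Then $U^{abc}=-U^{bac}$, $U^{a[bc]}=\sigma^{abc}$, and
\begin{equation}\label{Bel}
J^a=T^{ac}v_c+\nabla_b(U^{abc}v_c).
\end{equation}
Conservation for all $v$ gives $\nabla_aT^{ac}\approx0$ and $T^{[ac]}\approx0$. If the current is gauge invariant, so is $T^{ac}$.

We return to the theories (\ref{L}). Let ${\cal U}$ be the enveloping algebra of $\mathfrak g=so(1,4)\otimes\mathbb C$, and let $L_u$ be the action of $u\in{\cal U}$ on fields and gauge parameters. It commutes with $P$ and $K$. Let $u\mapsto u^T$ be the transposition, that is, the anti-automorphism with $A^T=-A$ for $A\in\mathfrak g$.

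Since $\omega$ is invariant, $\omega(L_A\phi,\psi)+\omega(\phi,L_A\psi)$ is a Lie derivative of $\omega(\phi,\psi)$. It is therefore exact on shell. Iterating gives
\begin{equation}\label{transp}
\omega(L_u\phi,\psi)\simeq\omega(\phi,L_{u^T}\psi).
\end{equation}
Thus for $u^T=-u$ we have a quadratic conserved current
\begin{equation}\label{Ju}
J_u(\phi,\psi)=\tfrac12\bigl[\omega(L_u\phi,\psi)+\omega(L_u\psi,\phi)\bigr]\simeq\omega(L_u\phi,\psi).
\end{equation}
For $A\in\mathfrak g$, the Noether current of \cite{Lu} has divergence $-\langle L_A\psi,P\psi\rangle$. The derivation of Eq. (\ref{JS}) shows that it is equivalent to $-\frac12J_A$.

For $J_u$ we have $S=L_u$ and $S_0=L_u$. If $J_u$ can be made gauge invariant, then (A) and Eq. (\ref{S0F}) show that $u$ lies in the ideal
\[
I=\{a\in{\cal U}:\ aF=0\}.
\]

The converse uses the simplicity of $\mathfrak g$, through the identities
\begin{equation}\label{II}
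I^T=I,\qquad I^2=I .
\end{equation}
The first holds because every finite-dimensional representation of $so(5,\mathbb C)$ is isomorphic to its dual. For the second, note that ${\cal U}$ is Noetherian. So $I/I^2$ is a finitely generated module over the finite-dimensional algebra ${\cal U}/I$, and ${\cal U}/I^2$ is finite dimensional. By Weyl's theorem, ${\cal U}/I^2$ is completely reducible as a module over itself. It is thus a semisimple algebra, and its nilpotent ideal $I/I^2$ vanishes.

For $a\in I$, (T1) gives $L_a=B_aK$ on gauge parameters. Put $S_a=L_a-KB_a$. This operator maps solutions to solutions and satisfies $S_aK=0$. By Eq. (\ref{II}), any $u\in I$ is a finite sum $u=\sum_ia_i^Tb_i$ with $a_i,b_i\in I$. Eqs. (\ref{transp}) and (\ref{q}) then give
\begin{equation}\label{main}
J_u(\phi,\psi)\simeq\sum_i\omega(L_{b_i}\phi,L_{a_i}\psi)\simeq\sum_i\omega(S_{b_i}\phi,S_{a_i}\psi).
\end{equation}
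The last expression is manifestly gauge invariant, and so is its symmetrization.

The choices can be made covariantly. The surjection $I\otimes I\to I$, $a\otimes b\mapsto a^Tb$, is a map between direct sums of finite-dimensional $\mathfrak g$-modules, so it has an equivariant right inverse. The factorization (T1) can be chosen invariantly, because finite-dimensional Lorentz representations are completely reducible. Then $B_a$ is linear and equivariant in $a$.

We conclude that \emph{$J_u$ can be made gauge invariant if and only if $uF=0$, and Eq. (\ref{main}) does so covariantly.} This proves (B).

Since $\mathfrak g$ is simple, $I\cap\mathfrak g$ is either $\mathfrak g$ or zero. If the dS group acts trivially on $F$, the whole 5d AM current can be made gauge invariant, and Eq. (\ref{Bel}) gives a gauge-invariant symmetric EM tensor. Otherwise no nonzero combination of its ten components can be made gauge invariant.

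As examples we take the massless and partially massless fields \cite{Fronsdal,DW} of integer spin $s\ge1$ and depth $0\le t\le s-1$. Our convention is that the helicities are $\pm(t+1),\dots,\pm s$, so $t=s-1$ is massless. We use two published facts.

First, Zinoviev \cite{Zin} gives a gauge-invariant Lagrangian at $m^2l^2=(s-t-1)(s+t)$. Its fields $\psi_{t+1},\dots,\psi_s$ are symmetric and double traceless, and its parameters $\varepsilon_t,\dots,\varepsilon_{s-1}$ are symmetric and traceless, the subscript being the rank. The Lagrangian is a sum of Fronsdal kinetic terms and terms with fewer derivatives. The variation $\delta\psi_k$ is the symmetrized gradient of $\varepsilon_{k-1}$ plus multiples of $\varepsilon_k$ and $g\,\varepsilon_{k-2}$.

Second, the Killing parameters form the irreducible traceless dS tensor whose Young diagram has rows $(s-1,t)$ \cite{SkV,JM}. Its dimension is
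\begin{equation}\label{N}
N=\tfrac16(2s+1)(2t+1)(s+t+1)(s-t).
\end{equation}

The hypotheses follow from the principal symbols. The symbol $K_1(\kappa)$ of $K$ is the symmetrized product with the covector $\kappa$. It is injective for every complex $\kappa\ne0$, so $K$ is of finite type and (H2) holds. Up to an invertible algebraic map, the symbol of $P$ is $\kappa^2-K_1(\kappa)C(\kappa)$, where $C$ is the symbol of the traceless de Donder operator.

Let $PY=0$, and let $y(\kappa)$ be the leading symbol of $Y$. Then $\kappa^2y=K_1Cy$. By injectivity, the polynomial $Cy$ vanishes on the complex null cone, so $Cy=\kappa^2z$ and $y=K_1z$. Choose an operator $Y'$ with leading symbol $z$. Then $Y-KY'$ has lower order and is still annihilated by $P$. At order zero $Cy$ is linear in $\kappa$, so $z=0$ and $y=0$. Induction proves (H1).

Let $M_{AB}$ be the generators of $\mathfrak g$. Choose a 5d frame $n,\bar n,e_1,e_2,e_3$, with $n,\bar n$ null, $n\cdot\bar n=1$, and $e_i$ orthonormal and orthogonal to both. Then $p_i=M_{ni}$ and $r_i=\frac12\epsilon_{ijk}M_{jk}$ are the translations and rotations of a flat slicing.

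The element $X=p_1+{\rm i}p_2$ is a root vector for the highest root. Its power $X^{j-1}$ generates an irreducible submodule of ${\cal U}$ with rows $(j-1,j-1)$, the representation of traceless Killing tensors of rank $j-1$. For even $j$ its elements are odd under transposition. We call the corresponding $J_u$ the standard currents of spin $j$. The case $j=2$ is the 5d AM current.

An irreducible submodule either lies in $I$ or meets it in zero. For the $sl(2)$ containing $X$, the largest weight in $F$ is $(s-1)+t$. Hence $X^{j-1}F=0$ exactly when $j-1\ge s+t$. By (B), \emph{the standard currents of spin $j$ can be made gauge invariant if and only if}
\begin{equation}\label{threshold}
j\ge s+t+1 .
\end{equation}
For massless fields this is $j\ge2s$, in agreement with \cite{GV,SmV}. The 5d AM current satisfies it only for the photon.

One can also count the failures. By Burnside's theorem ${\cal U}/I={\rm End}\,F$, and transposition becomes the adjoint for the invariant symmetric form on $F$. So, modulo the laws with a gauge-invariant current, the whole tower contains exactly $N(N-1)/2$ independent laws. This number is $45$ for the graviton and $10$ for the partially massless graviton.

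It remains to check that the invariant currents are nontrivial. Let $\psi_s=h$ be purely spatial, transverse and traceless in the flat slicing, and set the other fields to zero. The other fields couple only to the divergence and trace of $\psi_s$, which vanish. The field equations therefore reduce to a wave equation for $h$, which has nonzero solutions of compact spatial support.

Let $u$ be a polynomial in the $p_i$ and $r_i$, so that $L_uh$ is a solution of the same kind. Suppose that $L_u\approx KB$. The spatial part of $(KBh)_s$ is a symmetrized spatial gradient plus terms proportional to $\delta_{ij}$. It is thus orthogonal to $L_uh$ in $L^2$ of each slice, and so
\begin{equation}\label{test}
L_u\approx KB\ \Longrightarrow\ L_uh=0 .
\end{equation}
But $X^{j-1}$ multiplies the Fourier transform of $h$ by a nonzero polynomial. By Eq. (\ref{triv}), the standard currents are nontrivial.

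Finally, let $t=0$, and define
\begin{equation}
\Pi_{ABCD}=M_{[AB}M_{CD]},\qquad u_{AB}=\Pi_{ABCD}M^{CD}+M^{CD}\Pi_{ABCD}.
\end{equation}
Here $F$ is the space of harmonic polynomials of degree $s-1$ in $\xi^A$, on which $M_{AB}=\xi_A\partial_B-\xi_B\partial_A$ and $\Pi_{ABCD}=0$. Hence $u_{AB}\in I$. Also $\Pi^T=\Pi$, so $u_{AB}^T=-u_{AB}$. The $u_{AB}$ transform in the adjoint representation. Eqs. (\ref{main}) and (\ref{Bel}) therefore give a covariant, gauge-invariant, symmetric conserved tensor $\tilde T^{ab}$, whose currents $\tilde T^{ab}v_b$ represent the laws $J_{u_{AB}}$.

To see that these are nontrivial, expand in the frame above:
\[
u_{ni}=\sum_{j,k}\{\Pi_{nijk},M_{jk}\}+2\sum_j\{\Pi_{ni\bar nj},p_j\}.
\]
We have $\Pi_{nijk}=\frac13\epsilon_{ijk}\,p\cdot r$, and $p\cdot r$ commutes with all $p_i$ and $r_i$. The first sum is thus $\frac43(p\cdot r)r_i$. Commutation with $p_i$ sends $n$ to zero, $\bar n$ to a multiple of $e_i$, and each $e_k$ to a multiple of $n$. Antisymmetry of $\Pi$ then gives $[p_i,\Pi_{ni\bar nj}]=0$. Since $p_ip_j$ is symmetric in $i,j$, the second sum drops out on contraction with $p_i$, and
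\begin{equation}
\sum_ip_iu_{ni}=\tfrac43\,(p\cdot r)^2 .
\end{equation}
The Fourier modes of $h$ have helicity $\pm s$, so $(p\cdot r)^2$ multiplies them by $s^2|\mathbf k|^2$. If every $J_{u_{ni}}$ were trivial, Eq. (\ref{triv}) would make $\sum_ip_iu_{ni}$ act as a gauge transformation, contradicting Eq. (\ref{test}). As the multiplet is irreducible, all its nonzero members give nontrivial laws. This completes (C).

For $s\ge2$, $\tilde T^{ab}$ is not the EM tensor, which Eq. (\ref{threshold}) forbids to be gauge invariant. Its charges generate the cubic symmetries $u_{AB}$. In Lorentz SR, by contrast, the argument of \cite{WW} forces the forward matrix elements of any covariant conserved tensor of rank two to vanish for helicity above one.

\section{Remarks}

For the free gauge fields considered here, the action on surface charges is the only obstruction to a gauge-invariant quadratic current. On dS space the obstruction for the tower $J_u$ reduces to the finite-dimensional condition $uF=0$. In particular, the 5d AM current of \cite{Lu} is locally measurable precisely when the Killing parameters are dS singlets. The inherent EM tensor plays no part in this condition.

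The results are classical. They assume commuting fields, a quadratic action, and hypothesis (H2), which excludes reducible gauge symmetries. They do not settle the proposal of \cite{BCM} for interacting or general quantum theories. For the fields of section 3, the number of independent quadratic laws modulo those with a gauge-invariant current lies between $N(N-1)/2$ and $2N^2$. We have not determined whether laws outside the tower raise it above the lower bound.

\end{document}
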